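\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bonus}{\mathrm{BONUS}}
\newcommand{\Spot}{\mathrm{SPOT}}
\newcommand{\Audit}{\mathrm{AUDIT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Contracts with Inspections for Combinatorial Actions and Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a contract with inspections, a principal pays for success, may examine the work at a cost, and withholds payment if the work departs from what was agreed. Ezra, Leonardi and Russo introduced this problem for one agent, an explicit list of actions and two outcomes. They left open the cases of an agent who chooses a set of actions, of teams, and of more outcomes. We study all three.

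Our main results are decomposition theorems. They bound the optimal utility by the value of one explicit auditing scheme, with coefficient one, plus a multiple of the optimal utility without inspections. For one agent who chooses a set of tasks, with \emph{arbitrary} monotone rewards and inspection costs, the multiple is $\ln(4\kappa)$, where $\kappa$ is the ratio between the largest and smallest cost of checking one task. This gives a $(1+\eps)(1+\ln 4\kappa)$-approximation with demand queries, by a scheme that checks at most one task. We prove that the leading term $\ln\kappa$ is optimal. For teams with binary actions and XOS rewards, the multiple is $20$ for every monotone inspection cost. This gives constant-factor approximations for XOS rewards with additive inspection costs, and for additive rewards with submodular inspection costs.

We also prove polynomial inapproximability when both functions are submodular, when team members choose sets of tasks, and when outcomes are not binary.
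\end{abstract}

\section{Introduction}

A principal who delegates a project has two ways to obtain effort. She can offer a bonus for success, or she can watch the work. The theory of teams has long studied both, with monitoring at the center of the account of Alchian and Demsetz~\cite{AD72} and output-based pay at the center of that of Holmstr\"om~\cite{Hol82}. Algorithmic contract design has dealt mostly with bonuses. Its two standard combinatorial models are a single agent who chooses a set of tasks~\cite{DEFK21}, and a team whose members each work or shirk~\cite{BFNW12,DEFK23}.

Ezra, Leonardi and Russo~\cite{ELR24} added the second instrument. Their principal suggests an action, promises a payment on success, and commits to a random inspection whose cost is a set function. An agent who is caught deviating is not paid. For one agent with an explicit list of actions, they find an optimal scheme in polynomial time when the inspection cost is submodular, and they prove hardness for XOS and subadditive costs. They end by asking about sets of actions, multiple agents, non-binary outcomes and hidden types.

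\paragraph{Inspections in Combinatorial Contracts.}
We bring inspections into the two combinatorial models. There are then exponentially many profiles to suggest, exponentially many sets to inspect, and, for an agent with many tasks, exponentially many deviations. The two instruments also interact, since the probability of escaping inspection multiplies the bonus. Ignoring inspections avoids these difficulties, but can lose almost everything.

\begin{example}\label{ex:intro}
Both instances have additive rewards, which we leave unnormalized.
\begin{itemize}
\item One agent has tasks $j=1,\dots,m$ with reward $2^j$ and cost $2^j-1$. The optimal welfare is $m$, but no contract without inspections earns more than $2$. If checking a task costs $2^k$, then checking one random task with probability $2^{-k}$ earns at least $m-k-1$ (Lemma~\ref{lem:spot}).
\item Each of $n$ agents can add reward $1$ at cost $1/4$. No contract without inspections earns more than $1$. If checking an agent costs $0.81$, then checking each agent with probability $5/9$ and paying him $0.45$ in expectation earns $n/10$.
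\end{itemize}
\end{example}

We ask \emph{how much inspections are worth in these models, and whether that value can be obtained efficiently}.

\subsection{Our Contribution and Techniques}

Let $\OPT$ be the principal's optimal utility, and let $\Bonus$ be her optimal utility without inspections. In both models we show that she loses little by choosing between the best contract without inspections and one explicit auditing scheme.

We begin with a single agent. A \emph{spot check} suggests a welfare-maximizing set and, with some probability, checks one of its tasks, drawn in proportion to the task's cost. Section~\ref{sec:single} gives a formula, denoted $\Spot$, for the utility that spot checks guarantee. The \emph{spread} $\kappa$ is the ratio between the largest and smallest cost of checking a single task.

\medskip
\noindent\textbf{Main Result 1 (Theorem~\ref{thm:single}):} For one agent and \emph{all} monotone reward and inspection cost functions,
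\[
\max\{\Spot,\Bonus\}\le\OPT\le\Spot+\ln(4\kappa)\cdot\Bonus .
\]
A $(1+\eps)(1+\ln4\kappa)$-approximation can be computed with polynomially many value and demand queries.
\medskip

When all tasks are equally costly to check, the ratio is below $2.39$ for small $\eps$. The proof compares both sides with the convex function that gives the agent's rent when there is no inspection. Its convexity shows that one spot check deters all deviations at once. The same argument shows that a $1\%$ chance of a single check secures, before inspection costs, a $1/5.61$ fraction of the first-best welfare (Corollary~\ref{cor:rare}). The dependence on $\kappa$ is optimal, including the leading constant.

\medskip
\noindent\textbf{Main Result 2 (Theorem~\ref{thm:single-lb}):} For large $\kappa$, an approximation ratio below $(1-\eps)\ln\kappa$ requires exponentially many value or demand queries, even for \emph{submodular} rewards and \emph{additive} inspection costs.
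\medskip

Without inspections this problem has an FPTAS with demand queries~\cite{DEFK21,DEFK25}. With inspections and unrestricted spread, the best ratio is $\Omega(m)$ for $m$ tasks. The construction hides a set of tasks that are cheap to check and whose completion makes every tempting deviation unprofitable.

We then turn to teams. Let $\Audit$ be the optimal welfare when each agent's cost is divided by his inspection probability and the inspection cost is subtracted.

\medskip
\noindent\textbf{Main Result 3 (Theorems~\ref{thm:team} and~\ref{thm:team-alg}):} For teams with binary actions, \emph{XOS} rewards and \emph{every} monotone inspection cost,
\[
\max\{\Audit,\Bonus\}\le\OPT\le\Audit+20\cdot\Bonus .
\]
There are polynomial-time constant-factor approximations for XOS rewards with additive inspection costs, and for additive rewards with submodular inspection costs.
\medskip

For additive inspection costs, $\Audit$ is a single demand query. The coefficient one matters here. Reward, wages and inspection costs can nearly cancel, so a constant-factor loss in any one of them could erase the utility. We therefore keep the optimal inspection distribution, let inspections carry all the incentives, and bound the loss agent by agent. Agents with a large loss turn out to be cheap to motivate by bonuses, so they cannot contribute much more than $\Bonus$. The inequality extends to agents with many tasks, with the largest welfare of a single agent as an extra error term.

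The decomposition fails by a factor $\Omega(\sqrt n)$ for subadditive rewards (Proposition~\ref{prop:subadd}), and the algorithms do not extend in three other directions.

\medskip
\noindent\textbf{Main Result 4 (Theorems~\ref{thm:both}, \ref{thm:multi} and~\ref{thm:outcomes}):} For $n$ agents with binary actions and submodular rewards and inspection costs, an $o(n)$-approximation requires exponentially many queries. For $n$ agents who choose sets of tasks, an $n^{1/2-\eps}$-approximation is NP-hard, even with matroid rank rewards and identical additive inspection costs. For one agent with $n$ explicit actions and non-binary outcomes, an $n^{1-\eps}$-approximation is NP-hard, even with additive inspection costs.
\medskip

Without inspections, the first two problems have constant-factor approximations~\cite{DEFK23,DEFK25}, and the third is solved by linear programming. The third bound is essentially tight, since linear contracts give an $n$-approximation~\cite{DRT19}.

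\subsection{Related Work}

\paragraph{Inspections.}
The closest work is~\cite{ELR24}, whose inspection rule we adopt. Fallah and Jordan~\cite{FJ24} study safety inspections, including several agents who share an inspection budget. Saig et al.~\cite{SGPTT26}, following Dye~\cite{Dye86}, let the principal buy a finer view of the \emph{outcome}, and prove hardness of approximation in that model. Eidenbenz and Schmid~\cite{ES09} study audits in teams with AND, OR and majority technologies. Gershkov and Winter~\cite{GW15} compare formal and peer monitoring in teams. We know of no earlier approximation guarantee that exploits inspections for general reward classes in either of our models.

\paragraph{Combinatorial Contracts.}
The single-agent model is due to D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK21}. For teams with binary actions, the same authors give an FPTAS for additive rewards, a constant-factor approximation for XOS rewards with value and demand queries, and an $\Omega(\sqrt n)$ lower bound for subadditive rewards~\cite{DEFK23}. Feldman, Schlesinger and Shani~\cite{FSS26} improve the constant for submodular rewards to $3.287$. Teams with combinatorial actions are studied in~\cite{DEFK25,EFMS26}. All of these assume that actions are hidden.

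\paragraph{Ideas We Use.}
The trade-off between a wage and a probability of detection goes back to Becker~\cite{Bec68} and to Shapiro and Stiglitz~\cite{SS84}. Sampling in proportion to cost is known in accounting as monetary-unit sampling. Logarithmic bounds on the loss of linear contracts, and equal-revenue chains of actions, appear in~\cite{DRT19}. Lemma~\ref{lem:bonus} combines the square-root scaling of~\cite{DEFK23} with the potential function of~\cite{DEFK25}. Our query lower bounds use the hidden matroid of Svitkina and Fleischer~\cite{SF11} and, as in~\cite{ELR24}, simulate demand queries by value queries.

\section{Model}\label{sec:model}

There are $n$ agents. Agent $i$ owns a nonempty set $A_i$ of tasks. These sets are disjoint, and their union $A$ has size $m$. Task $j$ costs $c(j)\ge0$, and $c(S)=\sum_{j\in S}c(j)$. For a profile $S\subseteq A$ we write $S_i=S\cap A_i$ and $S_{-i}=S\setminus A_i$. The project succeeds with probability $f(S)$, and success is worth $1$ to the principal. Inspecting $T\subseteq A$ costs $v(T)$ and reveals which tasks in $T$ were performed. Both $f$ and $v$ are monotone and vanish on $\emptyset$. A team is \emph{binary} if every agent owns one task.

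In constructions we let $f$ exceed $1$. Dividing $f$, $c$ and $v$ by a common constant restores the normalization.

\paragraph{Schemes and Utilities.}
A scheme $(S,\alpha,p)$ consists of a suggested profile $S$, shares $\alpha_i\ge0$, and a distribution $p$ over inspected sets. Agent $i$ receives $\alpha_i$ on success unless the inspection shows that he deviated. The scheme is \emph{incentive-compatible} (IC) if, for all $i$ and $S_i'\subseteq A_i$,
\[
\alpha_if(S)-c(S_i)\ \ge\ \alpha_i f(S_i'\cup S_{-i})\cdot\Pr_{T\sim p}\big[T\cap(S_i\triangle S_i')=\emptyset\big]-c(S_i').
\]
The principal's utility is
\[
U=\Big(1-\sum_i\alpha_i\Big)f(S)-\E_{T\sim p}[v(T)].
\]
We write $\OPT$ for its supremum over IC schemes, and $\Bonus$ for its maximum over IC schemes that never inspect. The optimal welfare is $W=\max_S (f(S)-c(S))$. The deviation to $\emptyset$ gives $\alpha_if(S)\ge c(S_i)$, so $U\le f(S)-c(S)\le W$.

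\paragraph{Set Functions and Oracles.}
A function $f$ is \emph{submodular} if its marginals decrease, and \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$. It is \emph{XOS} if for each $S$ there is a nonnegative additive function $a\le f$ with $a(S)=f(S)$. Monotone submodular functions are XOS, and XOS functions are subadditive. A \emph{value query} returns $f(S)$. A \emph{demand query} with prices $q$ returns a maximizer of $f(S)-\sum_{j\in S}q_j$. We count arithmetic operations and square roots at unit cost. A $\gamma$-approximation returns an IC scheme of expected utility at least $\OPT/\gamma$. In lower bounds, an output that is not IC counts as utility zero.

\section{A Single Agent: Arbitrary Rewards and Inspection Costs}\label{sec:single}

Let $n=1$ and $W>0$. Put $\overline v=\max_jv(\{j\})$ and $\underline v=\min_jv(\{j\})$. We assume $\underline v>0$ and set $\kappa=\overline v/\underline v$.

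If the principal keeps a share $s\in[0,1]$ and does not inspect, the agent's rent is
\[
\Phi(s)=\max_{S\subseteq A}\big((1-s)f(S)-c(S)\big).
\]
Let $\psi(s)$ be the largest value of $f$ among the maximizers. The function $\Phi$ is convex and piecewise linear, with $\Phi(0)=W$ and $\Phi(1)=0$. The function $\psi$ is non-increasing, and
\begin{equation}\label{eq:rent}
\Phi(s)-\Phi(t)=\int_s^t\psi(x)\,dx,\qquad \Bonus=\max_{s\in[0,1]} s\,\psi(s).
\end{equation}
We define
\[
\Spot=\max_{q\in[0,1]}\big(W-\Phi(q)-q\overline v\big)=\int_0^1(\psi(s)-\overline v)_+\,ds .
\]
The two expressions agree by~\eqref{eq:rent} and the monotonicity of $\psi$.

\begin{theorem}\label{thm:single}
For every single-agent instance,
\[
\max\{\Spot,\Bonus\}\le\OPT\le\Spot+\ln(4\kappa)\cdot\Bonus .
\]
Let $S^*$ maximize welfare. For $\eps\in(0,1)$, a $(1+\eps)(1+\ln4\kappa)$-approximation that inspects at most one task can be computed with $O(\eps^{-1}\log(2f(S^*)/W))$ value and demand queries to $f$, and $m$ value queries to $v$.
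\end{theorem}

\subsection{Algorithm}

The algorithm rests on the following scheme.

\begin{lemma}\label{lem:spot}
For every $q\in[0,1]$ there is an IC scheme that inspects a single task with probability at most $q$, otherwise inspects nothing, and has expected reward minus payment at least $W-\Phi(q)$.
\end{lemma}

\begin{proof}
Let $F=f(S^*)$ and $C=c(S^*)$. If $C=0$, suggest $S^*$ with share $0$ and do not inspect.

Otherwise put $u=\Phi(q)$ and suggest $S^*$ with share $\alpha=(C+u)/F\le1$. With probability $q$, inspect one task of $S^*$, choosing $j$ with probability $c(j)/C$. Obeying gives the agent $u$, and reward minus payment is $(1-\alpha)F=W-u$.

Consider a deviation $S'$ and let $\mu=c(S'\cap S^*)/C$. It is caught with probability $s=(1-\mu)q$. By convexity,
\[
(1-s)f(S')-c(S')\le\Phi(s)\le\mu W+(1-\mu)u=u+\mu(1-\alpha)F .
\]
Since $c(S')\ge\mu C$, the deviation pays
\begin{align*}
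\alpha(1-s)f(S')-c(S')&\le\alpha u+\alpha\mu(1-\alpha)F-(1-\alpha)c(S')\\
&\le\alpha u+\mu(1-\alpha)(\alpha F-C)\\
&=\alpha u+\mu(1-\alpha)u\le u.\qedhere
\end{align*}
\end{proof}

\paragraph{Step 1: The welfare maximizer.} Find $S^*$ by a demand query at prices $c$. Put $s_0=W^2/(4f(S^*)^2)$ and $\eta=\eps/(1+\eps)$.

\paragraph{Step 2: The candidates.} For each $s=(1-\eta)^k$ with $k\ge1$ and $s\ge(1-\eta)s_0$, ask a demand query at prices $c/(1-s)$. This gives $\Phi(s)$ and a best response to the share $1-s$. Record this contract without inspections, and record the scheme of Lemma~\ref{lem:spot} with $q=s$.

\paragraph{Step 3: Output.} Return the recorded scheme of highest utility.

\subsection{Proof of Theorem~\ref{thm:single}}

Lemma~\ref{lem:spot} gives $\OPT\ge\Spot$, and $\OPT\ge\Bonus$ by definition. Write $B=\Bonus$, so that $\psi(s)\le B/s$.

\paragraph{Upper Bound.}
Take an IC scheme $(S,\alpha,p)$ with utility $U>0$. Let $F=f(S)$ and $\delta=1-\alpha$. Let $q$ be the probability that the inspected set is nonempty, and put $\tau=\delta+\alpha q\le1$.

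Every set of tasks escapes detection with probability at least $1-q$, and $\alpha(1-q)=1-\tau$. Hence $\alpha F-c(S)\ge\Phi(\tau)$. Also $(1-s)F-c(S)\le\Phi(s)$ for every $s$. Subtracting,
\[
(\delta-s)F\le\int_s^\tau\psi(x)\,dx\qquad\text{for all }s\in[0,\tau].
\]
The right side is nonnegative, so the inequality remains true with any $z\in[0,F]$ in place of $F$. Thus $\delta z\le sz+\int_s^\tau\psi$. Choosing $s$ to be the point of $[0,\tau]$ where $\psi$ crosses $z$, we obtain
\begin{equation}\label{eq:key}
\delta z\le\int_0^\tau\min\{z,\psi(s)\}\,ds\qquad\text{for all }z\in[0,F].
\end{equation}

Let $y=\min\{F,\overline v\}$ and $J=\int_0^\tau\min\{y,B/s\}\,ds$. With $z=y$, inequality~\eqref{eq:key} gives $\delta y\le J$. With $z=F$ it gives $\delta F\le\Spot+J$, because
\[
\min\{F,\psi\}\le\min\{y,\psi\}+(\psi-\overline v)_+ .
\]
The expected inspection cost is at least $q\underline v\ge(\tau-\delta)y/\kappa$. Therefore
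\[
U\le\delta F+\frac{\delta y}{\kappa}-\frac{\tau y}{\kappa}
\le\Spot+\int_0^\tau\left[\Big(1+\frac1\kappa\Big)\min\Big\{y,\frac Bs\Big\}-\frac y\kappa\right]ds .
\]
The integrand equals $y$ up to $s=B/y$. It is positive up to $s=(1+\kappa)B/y$ and negative afterwards. So the integral is at most
\[
B+\Big(1+\frac1\kappa\Big)B\ln(1+\kappa)-B
=B\left[\ln\kappa+\ln\Big(1+\frac1\kappa\Big)+\frac{\ln(1+\kappa)}{\kappa}\right].
\]
The last two terms in the bracket decrease in $\kappa$, and each equals $\ln2$ at $\kappa=1$. Hence $U\le\Spot+B\ln(4\kappa)$.

\paragraph{Correctness of the Algorithm.}
Now let $F=f(S^*)$, so that $\psi(s)\le F$ for $s>0$. At $s=W/(2F)$ we have $\psi(s)\ge\Phi(s)\ge W/2$. Hence $B\ge s_0F$, and a maximizer $s^*$ of $s\psi(s)$ is at least $s_0$. Some grid point lies in $[(1-\eta)s^*,s^*)$. Every best response there has reward at least $\psi(s^*)$, so the algorithm earns at least $(1-\eta)B$.

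Let $q^*$ maximize $W-\Phi(q)-q\overline v$. If $q^*<s_0$, then $\Spot\le q^*F\le B$. Otherwise some grid point lies in $[(1-\eta)q^*,q^*)$. The function being maximized is concave and vanishes at $0$, so that point earns at least $(1-\eta)\Spot$.

In both cases the output earns at least $\max\{\Spot,B\}/(1+\eps)$, and the upper bound gives the ratio. The grid has $O(\eps^{-1}\log(2F/W))$ points.\qed

\begin{corollary}\label{cor:rare}
For every $q\in(0,1]$, some IC scheme inspects at most one task, does so with probability at most $q$, and has reward minus payment at least $W/(1+\ln(1/q))$.
\end{corollary}

\begin{proof}
By~\eqref{eq:rent}, $\Phi(q)\le B\ln(1/q)$, so $W\le(W-\Phi(q))+B\ln(1/q)$. Take the better of the scheme of Lemma~\ref{lem:spot} and the best contract without inspections.
\end{proof}

\begin{remark}
The upper bound holds for every rule that inspects with a fixed probability $q$, pays some $\alpha_0$ on success when it does not inspect, and pays at most $\alpha_0$ on success when it does. To see this, let $\alpha\le\alpha_0$ be the expected share paid for the set that the agent chooses. Every set still earns a share of at least $\alpha(1-q)$, and the proof is unchanged. This covers the non-IC schemes of~\cite{ELR24}, and schemes that suggest several acceptable actions. The theorem also holds for the explicit action lists of~\cite{ELR24}, where Lemma~\ref{lem:spot} is obtained by inspecting the suggested action with probability $q$.
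\end{remark}

\section{A Matching Impossibility Result}\label{sec:lb}

\begin{theorem}\label{thm:single-lb}
For every $\eps>0$ there is a constant $K$ such that the following holds for all $\kappa\ge K$ and $m\ge K\ln\kappa$. Consider single-agent instances with at most $m$ tasks, submodular $f$, and additive $v$ of spread $\kappa$. Every randomized algorithm that makes at most $2^{m/K}$ value or demand queries has approximation ratio at least $(1-\eps)\ln\kappa$.
\end{theorem}

Taking $\kappa=e^{m/K}$ gives a lower bound of $\Omega(m)$.

\subsection{Hard Instance Construction}

For an even integer $r$, let $R$ be a uniformly random $r$-element subset of $[4r]$. For $X\subseteq[4r]$ define
\[
\nu_0(X)=(|X|-r)_+,\qquad \nu_R(X)=\max\{\nu_0(X),\ |X\cap R|-r/2\}.
\]

\begin{lemma}\label{lem:hide}
The functions $\nu_0$ and $\nu_R$ are supermodular, with marginals in $\{0,1\}$. For every fixed $X$, we have $\Pr_R[\nu_R(X)\ne\nu_0(X)]\le e^{-r/8}$.
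\end{lemma}

\begin{proof}
The function $|X|-\nu_0(X)$ is the rank function of a uniform matroid. The function $|X|-\nu_R(X)$ is the rank function of the laminar matroid defined by $|I|\le r$ and $|I\cap R|\le r/2$. This proves the first claim.

For the second, fix an $r$-element set $X'$ that contains $X$ or is contained in $X$. If $\nu_R(X)\ne\nu_0(X)$, then $|X'\cap R|>r/2$. This hypergeometric variable has mean $r/4$, so Hoeffding's inequality~\cite{Hoe63} bounds the probability by $e^{-2r/16}$.
\end{proof}

Fix a small constant $\eta\in(0,1/2]$. Let $L$ be the largest integer with $(1+\eta)^{L-1}\le\eta^2\kappa/8$, and put $W=\eta L$. Then $W\ge\ln(\eta^2\kappa/8)$, and $2\le L\le m/2$ when $K$ is large. Let $r$ be the largest even integer with $4r\le m/2$.

There are \emph{side tasks} $[4r]$ and \emph{main tasks} $y_1,\dots,y_L$. Each side task costs $c_0=2W(L+1)$. With $\Gamma=rc_0+W$, the main tasks cost
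\[
c(y_k)=(1+\eta)^k\,\Gamma/\eta\ \ge\ 8W .
\]
Inspection costs are additive. A main task costs $\overline v=2c(y_L)/\eta$ to check, and a side task costs $\overline v/\kappa$.

For a set $X$ of side tasks and a set $Y$ of main tasks, let
\[
g_R(X\cup Y)=\sum_{y_k\in Y}\eta k\;-\;\frac{2\nu_R(X)}{r}\sum_{y_k\in Y,\,k<L}\eta k\;-\;2W\nu_0(X)\;-\;2W(|Y|-1)_+ .
\]
The reward is $f_R=c+g_R$, so $g_R$ is the welfare. Define $f_0$ in the same way, with $\nu_0$ in place of $\nu_R$.

\begin{lemma}\label{lem:valid}
The function $f_R$ is monotone and submodular. Every set with positive welfare has the form $X\cup\{y_k\}$ with $|X|\le r$. Every set of this form has welfare in $[0,W]$ and reward in $[c(y_k),c(y_k)+\Gamma]$.
\end{lemma}

\begin{proof}
A product of nonnegative, monotone, supermodular functions is supermodular. So every subtracted term is supermodular, and $f_R$ is submodular.

The marginal of a side task in $g_R$ is at least $-2LW/r-2W\ge-c_0$. Since $\nu_R\le3r$, the marginal of a main task is at least $-8W$. Hence $f_R$ is monotone.

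We have $g_R\le W|Y|-2W\nu_0(X)-2W(|Y|-1)_+$, which is nonpositive unless $|Y|=1$ and $|X|\le r$. In that case $\nu_R(X)\le r/2$, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single-lb}}

\begin{lemma}\label{lem:yes}
For every $R$, we have $\OPT\ge(1-\eta)W$.
\end{lemma}

\begin{proof}
Suggest $S=R\cup\{y_L\}$, which has welfare $W$. Let $F=f_R(S)$, $\delta=W/F$ and $\alpha=1-\delta\ge1/2$. Obeying gives the agent $0$. With probability $q=4W/c(y_1)\le1$, inspect a uniformly random task of $R$.

Only deviations with positive welfare can be profitable. Let $S'=X\cup\{y_k\}$ with $|X|\le r$, and put $d=|R\setminus X|$. This deviation pays
\[
g_R(S')-\delta f_R(S')-\alpha q\,\frac dr\,f_R(S')\ \le\ g_R(S')-\delta f_R(S')-\frac{2Wd}{r}.
\]
If $k<L$, then $\nu_R(X)\ge r/2-d$ gives $g_R(S')\le2Wd/r$. If $k=L$, then $g_R(S')=W$ and $f_R(S')\ge F-dc_0$. In that case $g_R(S')-\delta f_R(S')\le Wdc_0/F\le Wd/r$, because $rc_0\le F$. So the scheme is IC.

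Reward minus payment is $W$. The inspection cost is $q\overline v/\kappa=8W(1+\eta)^{L-1}/(\eta\kappa)\le\eta W$.
\end{proof}

\begin{lemma}\label{lem:no}
An IC scheme that suggests $X\cup Y$ with $\nu_R(X)=\nu_0(X)$ has utility at most $1+2\eta$.
\end{lemma}

\begin{proof}
We may assume that the utility $U$ is positive. Then $Y=\{y_k\}$ and $\nu_R(X)=0$, so the welfare is $\eta k$. The case $k=1$ is immediate.

For $k\ge2$, let $F$ and $F'$ be the rewards of $X\cup\{y_k\}$ and $X\cup\{y_{k-1}\}$. Then
\[
F-F'\ge\eta\, c(y_{k-1}),\qquad F'\le c(y_{k-1})+\Gamma\le(1+\eta)c(y_{k-1})\le c(y_L).
\]
Hence $F/(F-F')\le(1+2\eta)/\eta$.

Let $\delta=1-\alpha$, and let $\theta$ be the probability that some main task is inspected. The deviation to $X\cup\{y_{k-1}\}$ is caught with probability at most $\theta$, and it lowers welfare by $\eta$. So IC gives $\delta(F-F')\le\eta+\theta F'$. It follows that $\delta F\le1+2\eta+\theta\overline v$, and $U\le\delta F-\theta\overline v\le1+2\eta$.
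\end{proof}

Let the demand oracle return the first maximizer in a fixed order of the sets. Since $f_R\le f_0$, an answer $S$ for $f_0$ is also the answer for $f_R$ whenever $f_R(S)=f_0(S)$.

Fix the algorithm's randomness and run it against $f_0$, for at most $Q=2^{m/K}$ queries. Consider the sets in its value queries, the answers to its demand queries, and its suggested set. By Lemma~\ref{lem:hide}, with probability at least $1-(Q+1)e^{-r/8}$ the side tasks of each of these sets satisfy $\nu_R=\nu_0$. Then the run against $f_R$ is identical, and Lemma~\ref{lem:no} applies to its output.

The expected utility is therefore at most $1+2\eta+W(Q+1)e^{-r/8}$. This is at most $1+3\eta$ for large $K$, since $r\ge m/8-2$ and $W\le m$. By Lemma~\ref{lem:yes}, for some $R$ the ratio is at least
\[
\frac{1-\eta}{1+3\eta}\,\ln\frac{\eta^2\kappa}{8}.
\]
Choosing $\eta$ small and then $K$ large proves the theorem.\qed

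\section{Teams: XOS Rewards}\label{sec:team}

Call $v$ \emph{agent-symmetric} if $v(T)$ depends only on the numbers $|T\cap A_i|$. In a binary team every $v$ has this property. For a set $I$ of agents, let $V(I)$ be the cost of inspecting one task of each agent in $I$. For a distribution $\pi$ over sets of agents, write $\pi_i=\Pr_{I\sim\pi}[i\in I]$. With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, define
\[
h(S)=\min_\pi\Big(\sum_i\frac{c(S_i)}{\pi_i}+\E_{I\sim\pi}[V(I)]\Big),\qquad
\Audit=\max_{S\subseteq A}\big(f(S)-h(S)\big).
\]
Let $W_1=\max_i\max_{S\subseteq A_i}(f(S)-c(S))$ be the largest welfare of an agent who works alone.

\begin{theorem}\label{thm:team}
If $f$ is XOS and $v$ is agent-symmetric, then
\[
\max\{\Audit,\Bonus\}\le\OPT\le\Audit+20\max\{\Bonus,W_1\}.
\]
For binary teams $W_1\le\Bonus$, so $\OPT\le\Audit+20\cdot\Bonus$ for every monotone $v$.
\end{theorem}

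\subsection{Two Simple Schemes}

Suppose that the agents in a set $P$ have positive shares $\alpha_i$ and there is no inspection. When agent $i\in P$ changes his tasks, his utility changes by $\alpha_i$ times the change in the potential
\[
f(S)-\sum_{k\in P}c(S_k)/\alpha_k .
\]
Both schemes below use this fact from~\cite{DEFK25}.

\begin{lemma}\label{lem:audit}
For every $S$ and $\pi$, some IC scheme has utility at least
\[
f(S)-\sum_ic(S_i)/\pi_i-\E_{I\sim\pi}[V(I)].
\]
\end{lemma}

\begin{proof}
We may assume that this quantity is positive. Let $F=f(S)$ and $P=\{i:c(S_i)>0\}$. Put $\alpha_i=c(S_i)/(\pi_iF)$ for $i\in P$, and $\alpha_i=0$ otherwise. These shares sum to less than $1$. Draw $I\sim\pi$, and for each $i\in I\cap P$ inspect one task of $S_i$, chosen in proportion to its cost.

Suggest a profile $S^+$ that maximizes the potential among the supersets of $S$ that agree with $S$ on the agents outside $P$. In a binary team, $S^+=S$. Since $f(S^+)\ge F$, the utility is as claimed.

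Agents outside $P$ have no pay and no cost, so they obey. An agent $i\in P$ gains nothing from a deviation that contains $S_i$, by the choice of $S^+$. For any other deviation $S_i'$, let $D=S_i\setminus S_i'$. It is caught with probability $\theta=c(D)/(\alpha_iF)$. Put $F'=f(S_i'\cup D\cup S^+_{-i})\ge F$. By monotonicity the deviation pays at most
\[
\alpha_i(1-\theta)F'-c(S_i')\le\alpha_iF'-c(D)-c(S_i').
\]
This is the payoff of $S_i'\cup D$, which contains $S_i$.
\end{proof}

\begin{lemma}\label{lem:bonus}
Let $S$ be a profile, $J$ a nonempty set of agents, and $\theta>0$. Suppose that numbers $a_i>0$ for $i\in J$, with sum $y<\theta$, satisfy $f(\bigcup_{i\in J}S_i)\ge y$ and $c(S_i)\le a_i^2/\theta$. Then
\[
\sqrt{\Bonus}\ge\sqrt y-y/\sqrt\theta .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{y/\theta}$. Give each $i\in J$ the share $\alpha_i=a_i/(\sigma\theta)$, and give the other agents nothing. The shares sum to $\sigma$. Since $c(S_i)/\alpha_i\le\sigma a_i$, the potential of $\bigcup_{i\in J}S_i$ is at least $(1-\sigma)y$.

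Maximize the potential over the profiles in which the agents outside $J$ are idle. The maximizer is an equilibrium with reward at least $(1-\sigma)y$. Hence $\Bonus\ge(1-\sigma)^2y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:team}}

The lower bound follows from Lemma~\ref{lem:audit}. In a binary team, if $f(\{i\})>c(i)$, then offering only agent $i$ the share $c(i)/f(\{i\})$ earns $f(\{i\})-c(i)$. So $W_1\le\Bonus$.

For the upper bound, put $M=\max\{\Bonus,W_1\}$ and take an IC scheme $(S,\alpha,p)$ with utility $U>0$. Let $F=f(S)$, and let $a\le f$ be nonnegative and additive with $a(S)=F$. Write
\[
a_i=a(S_i),\qquad x_i=a_i/F,\qquad c_i=c(S_i),\qquad w_i=\alpha_iF .
\]
Let $\pi$ be the distribution of the set of agents who have an inspected task. By monotonicity and symmetry, the expected inspection cost is at least $\E_{I\sim\pi}[V(I)]$.

If agent $i$ does nothing, the reward is at least $F-a_i$, and he is caught with probability at most $\pi_i$. So $w_i-c_i\ge w_i(1-\pi_i)(1-x_i)$, that is,
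\begin{equation}\label{eq:team}
c_i\le w_i\big(x_i+(1-x_i)\pi_i\big).
\end{equation}

\paragraph{Step 1: Comparing with an audit.}
In the definition of $\Audit$, use this $\pi$ and keep the tasks of the agents with $a_i>c_i/\pi_i$. This gives
\[
\Audit\ge\sum_i(a_i-c_i/\pi_i)_+-\E[V(I)].
\]
Also $U\le\sum_i(a_i-w_i)-\E[V(I)]$. With $k_i=\min\{a_i,c_i/\pi_i\}$, we get
\[
U-\Audit\le\sum_i(k_i-w_i).
\]

\paragraph{Step 2: The loss from one agent.}
If $c_i=0$ or $c_i\ge a_i$, then $k_i\le c_i\le w_i$, and there is no loss. Let $N$ be the set of the remaining agents. For $i\in N$ we have $c_i\le k_i\le a_i$ and $\pi_i\le c_i/k_i$. By~\eqref{eq:team},
\[
w_i\ge\frac{c_ik_i}{c_i+x_i(k_i-c_i)}.
\]
Putting $b_i=a_i(a_i-c_i)/c_i$, we obtain
\[
k_i-w_i\le k_i\cdot\frac{x_i(k_i-c_i)}{c_i+x_i(k_i-c_i)}\le\min\{a_i,\ x_ib_i\}.
\]

\paragraph{Step 3: Summing the losses.}
Let $\theta=17M$ and $G=\{i\in N:b_i>\theta\}$. Since $\sum_ix_i=1$, the agents outside $G$ contribute at most $17M$. It remains to show that $\sum_{i\in G}a_i\le3M$.

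For $i\in G$ we have $0<a_i-c_i\le f(S_i)-c(S_i)\le M$. From $\theta c_i<a_i(a_i-c_i)$ we then get $c_i<a_i^2/\theta$ and $c_i<a_i/17$. The latter gives $a_i\le17M/16$.

Suppose that $\sum_{i\in G}a_i>3M$. Adding agents one at a time, we find $J\subseteq G$ for which $y=\sum_{i\in J}a_i$ lies in $[3M,65M/16]$. The function $\sqrt t-t/\sqrt{17}$ is concave. It exceeds $1.004$ at $t=3$ and $1.03$ at $t=65/16$. So Lemma~\ref{lem:bonus} gives $\Bonus>M$, a contradiction.\qed

\subsection{Algorithms for Binary Teams}

We use two results of~\cite{DEFK23} for binary teams without inspections. There is a polynomial-time $O(1)$-approximation to $\Bonus$ for XOS rewards with value and demand queries, and there is an FPTAS for additive rewards.

\begin{theorem}\label{thm:team-alg}
For binary teams, the following can be computed in polynomial time.
\begin{enumerate}
\item An $O(1)$-approximation when $f$ is XOS and $v$ is additive, using value and demand queries to $f$.
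\item A $(21+\eps)$-approximation when $f$ is additive and $v$ is submodular, using value queries to $v$.
\end{enumerate}
\end{theorem}

We identify each agent with his task, so that $V=v$. The second part needs the following formula.

\begin{lemma}\label{lem:h}
If $v$ is submodular, then
\[
h(S)=c(S)+\int_0^1\min_{T\subseteq S}\Big(v(T)+\frac{c(S\setminus T)}{t^2}\Big)\,dt .
\]
The function $h$ is submodular, and $h(S)$ and an optimal $\pi$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
By monotonicity we may inspect only agents of $S$. Given the marginals $\pi_i$, let $T_t=\{i\in S:\pi_i\ge t\}$. Among the distributions with these marginals, $\E[v(I)]$ is minimized by drawing $t$ uniformly from $[0,1]$ and inspecting $T_t$~\cite[Lemma~4.3]{ELR24}. Also $1/\pi_i=1+\int_{\pi_i}^1t^{-2}\,dt$. So the objective defining $h(S)$ becomes
\[
c(S)+\int_0^1\big(v(T_t)+c(S\setminus T_t)/t^2\big)\,dt .
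\]

By submodularity, the union of a minimizer of the integrand at $t$ and a minimizer at $t'\le t$ is a minimizer at $t'$. The maximal minimizers therefore shrink as $t$ grows. Up to finitely many $t$, they are the level sets of a vector of marginals, which proves the formula.

The minimum is a concave piecewise linear function of $1/t^2$ with at most $|S|+1$ pieces. Repeatedly intersecting known pieces and minimizing at the intersection finds all of them with $O(|S|)$ submodular minimizations. Each takes strongly polynomial time~\cite{IFF01}. The integral and $\pi$ are then explicit.

Finally, fix $t$, and let $T,T'$ be minimizers for $S,S'$. Using $T\cup T'$ for $S\cup S'$ and $T\cap T'$ for $S\cap S'$ shows that the integrand is submodular in $S$. Hence so is $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team-alg}]
If $v$ is additive, then $h$ is additive, with
\[
h(\{i\})=\min_{t\in[0,1]}\Big(\frac{c(i)}{t}+t\,v(\{i\})\Big)=
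\begin{cases}2\sqrt{c(i)\,v(\{i\})}&\text{if }c(i)\le v(\{i\}),\\ c(i)+v(\{i\})&\text{otherwise.}\end{cases}
\]
One demand query at these prices computes $\Audit$. If $f$ is additive and $v$ is submodular, then $h-f$ is submodular by Lemma~\ref{lem:h}, and minimizing it computes $\Audit$.

In both cases, return the better of the scheme of Lemma~\ref{lem:audit} and a $\gamma$-approximation to $\Bonus$. By Theorem~\ref{thm:team}, this is a $(1+20\gamma)$-approximation.
\end{proof}

\section{Limits of the Decomposition and Inapproximability}\label{sec:limits}

We use the following standard fact. Without inspections, a set $S$ in a binary team requires the share $c(i)/(f(S)-f(S\setminus\{i\}))$ for each $i\in S$.

\subsection{Subadditive Rewards}

\begin{proposition}\label{prop:subadd}
There are binary teams with subadditive $f$ and additive $v$ for which $\OPT=\Omega(\sqrt n)\cdot(\Audit+\Bonus)$.
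\end{proposition}

\begin{proof}
Let $n=k^2$ with $k\ge4$. Put $f(S)=k+|S|$ for $0<|S|<n$, and $f(A)=n+2k$. This function is subadditive. Each agent has cost $2/k$ and inspection cost $k/8$. Then $h(S)=|S|$, so $\Audit\le2k$.

Without inspections, the full team needs total share $2k/(k+1)>1$. A team of size $t$ with $2\le t<n$ needs total share $2t/k$. So $\Bonus\le3k/2$.

Now suggest the full team and inspect each agent with probability $3/k$. An agent who shirks removes a fraction $x=(k+1)/(n+2k)\ge1/(k+1)$ of the reward. He thus loses a fraction $x+(1-x)\cdot3/k\ge4/(k+1)$ of his expected pay. An expected pay of $(k+1)/(2k)$ per agent is therefore IC. The utility is
\[
n+2k-k(k+1)/2-3n/8\ge n/8.\qedhere
\]
\end{proof}

\subsection{Submodular Rewards and Submodular Inspection Costs}

\begin{theorem}\label{thm:both}
For binary teams with submodular $f$ and $v$, every randomized algorithm that makes $2^{o(n)}$ value or demand queries has approximation ratio $\Omega(n)$.
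\end{theorem}

\begin{proof}
Let $n=4r$ with $r$ even, $f(S)=\min\{|S|,r\}$, and $c(i)=1/2$. With $\nu_0,\nu_R$ as in Section~\ref{sec:lb}, put
\[
v_0(T)=\tfrac12(|T|-\nu_0(T)),\qquad v_R(T)=\tfrac12(|T|-\nu_R(T)).
\]
Both are monotone and submodular. Under $v_R$, suggesting $R$, inspecting all of it and paying each member his cost earns $r-r/2-r/4=r/4$.

Under $v_0$, the integrand in Lemma~\ref{lem:h} is at least $\min\{|S|,r\}/2$. So $h\ge f$ and $\Audit=0$. Also $\Bonus=1/2$. By Theorem~\ref{thm:team}, every IC scheme earns at most $10$ under $v_0$.

Fix the algorithm's randomness and run it against $v_0$, with at most $Q$ queries. As in Section~\ref{sec:lb}, the run against $v_R\le v_0$ is identical except with probability $Qe^{-r/8}$. Incentive compatibility does not depend on $v$. By Lemma~\ref{lem:hide}, replacing $v_0$ by $v_R$ lowers the inspection cost of the output by at most $re^{-r/8}$ in expectation over $R$. So the expected utility is at most $10+r(Q+1)e^{-r/8}=O(1)$.
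\end{proof}

\subsection{Teams with Combinatorial Actions}

\begin{theorem}\label{thm:multi}
For every $\eps>0$, an $n^{1/2-\eps}$-approximation for $n$ agents with combinatorial actions is NP-hard. This holds even if $f$ is the rank function of a partition matroid, all tasks have the same cost, and $v(T)$ is proportional to $|T|$.
\end{theorem}

\begin{proof}
For every $\eps>0$, it is NP-hard to approximate the independence number $\iota$ of a $k$-vertex graph within $k^{1-\eps}$~\cite{Zuc07}. Given such a graph, take $k$ disjoint copies and create an agent for each of the $n=k^2$ vertices. Each agent has $k$ \emph{elements}: his incident edges, padded with private elements. He has one task for each of his elements. Let $f(S)$ be the number of distinct elements covered by $S$. Every task costs $1/2$ to perform and $\overline v=k/2-1/4$ to inspect.

Suggest all the tasks of the agents in a maximum independent set, and take $\pi_i=1$ for these agents. By Lemma~\ref{lem:audit}, $\OPT\ge k\iota(k-k/2-\overline v)=k\iota/4$.

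Conversely, take an IC scheme with utility $U>0$. Credit each covered element to one agent who covers it, and let $a_i$ be the number of elements credited to $i$. Inequality~\eqref{eq:team} holds with these $a_i$. It gives $\pi_i\ge c_i/w_i-x_i$ whenever $S_i\ne\emptyset$. Since $\sum_ix_i=1$,
\[
U\le\overline v+\sum_{i:S_i\ne\emptyset}\Big(a_i-w_i-\frac{\overline v\,c_i}{w_i}\Big),\qquad\text{where }w_i\ge c_i\ge a_i/2 .
\]
If $a_i\le k-1$, then $w_i+\overline vc_i/w_i\ge\sqrt{(k-1/2)a_i}\ge a_i$, so the summand is nonpositive. If $a_i=k$, then $c_i=k/2>\overline v$. The summand is then largest at $w_i=c_i$, where it equals $1/4$.

The agents with $a_i=k$ share no element, so they form an independent set, of size at least $4U-2k$. From a $\gamma$-approximation we thus find, in one copy, an independent set of size at least $\max\{1,\iota/\gamma-2\}\ge\iota/(3\gamma)$. Taking $\gamma=n^{1/2-\eps}=k^{1-2\eps}$ proves the theorem.
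\end{proof}

\subsection{Non-Binary Outcomes}

Here we return to one agent with $n$ explicit actions, as in~\cite{ELR24}. Each action has a cost and a distribution over outcomes. A scheme specifies a suggested action $a$, a payment $t_\omega\ge0$ for each outcome $\omega$, and an inspection distribution. An agent who takes $b\ne a$ is not paid if the inspected set contains $a$ or $b$.

\begin{theorem}\label{thm:outcomes}
For every $\eps>0$, an $n^{1-\eps}$-approximation with non-binary outcomes is NP-hard, even for additive inspection costs.
\end{theorem}

\begin{proof}
We reduce from deciding whether a graph with edge set $E$ has a clique of size $s\ge3$. Put $k=\binom s2$, and assume $|E|\ge k$. For an integer $L\ge2$ chosen below, let
\[
x_\ell=2k\cdot2^\ell,\qquad Z=2x_L,\qquad \lambda=(L|E|)^{-2}.
\]

\emph{Construction.} The outcomes are success, which is worth $Z$, and failure and the edges, which are worth $0$. Any probability not assigned below goes to failure. There is a null action of cost $0$, and there are three other kinds of action.
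\begin{itemize}
\item The \emph{chain action} $(e,\ell)$, for $e\in E$ and $\ell\in[L]$, costs $x_\ell-\ell$. It succeeds with probability $x_\ell/Z$, and yields $e$ with probability $(k-\frac12)\lambda x_\ell/Z$.
\item The \emph{top action} costs $x_L-L$. It succeeds with probability $x_L/Z$, and yields each edge with probability $\lambda x_L/Z$. We say that its level is $L$.
\item Each \emph{vertex action} costs $0$ and yields each edge at that vertex with probability $1/|E|$.
\end{itemize}
Inspecting a vertex action costs $L/(s+1)$. Inspecting any other action costs $4Lx_L$.

Let $t_0$ be the payment for failure, and put $d_\omega=t_\omega-t_0$. If nothing is withheld, the chain action $(e,\ell)$ is paid $t_0+\sigma_ex_\ell$ and the top action is paid $t_0+\sigma x_L$, where
\[
Z\sigma_e=d_{\mathrm{success}}+(k-\tfrac12)\lambda d_e,\qquad Z\sigma=d_{\mathrm{success}}+\lambda\sum_{e\in E}d_e .
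\]

\emph{If there is a clique.} Suggest the top action. Pay only on the $k$ clique edges, equally, so that $\sigma=1-L/x_L$. Always inspect the $s$ clique vertices. The top, null and vertex actions give the agent $0$. Since $\sigma_e\le1-1/(2k)$, the chain action $(e,\ell)$ gives at most $\ell-2^\ell<0$. So the scheme is IC, and its utility is $L/(s+1)$.

\emph{If there is no clique.} Suppose that an IC scheme has utility $U>5$. It must suggest a chain or top action, of some level $\ell\ge2$. Let $\sigma^*$ be the slope of that action, and let $u=t_0+\ell-(1-\sigma^*)x_\ell$ be the agent's utility. Then $0\le u\le L$ and $U\le\ell-u\le(1-\sigma^*)x_\ell$.

The expected inspection cost is below $L$. So the probability $\theta$ of inspecting a non-vertex action is at most $1/(4x_L)$. By IC, the pay of a chain action $b$ before withholding is at most
\[
\frac{u+c(b)}{1-\theta}\le u+c(b)+1 .
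\]
For $b=(e,\ell-1)$ this reads $t_0+\ell-1-(1-\sigma_e)x_\ell/2\le u+1$. Rearranging,
\[
U\le(1-\sigma^*)x_\ell\le4+(\sigma^*-\sigma_e)x_\ell\qquad\text{for every }e\in E .
\]
So the suggested action is the top action, and $(\sigma-\sigma_e)x_L>1$ for every $e$. With $D=\max_ed_e$, this says that
\[
\sum_ed_e>(k-\tfrac12)D+2/\lambda .
\]

Since $|E|\ge k$, this forces $D>0$. The edges with $d_e\le2/(\lambda|E|)$ contribute at most $2/\lambda$ to the sum. So there are at least $k$ other edges. As there is no clique, they touch at least $s+1$ vertices.

The action of each such vertex is paid more than $2/(\lambda|E|^2)=2L^2$ before withholding. By IC, it is inspected with probability at least $1-1/(2L)-\theta\ge1-1/L$. The inspection cost is thus at least $L-1$, so $U\le1$. This is a contradiction.

\emph{The gap.} Let $N$ be the total number of vertices and edges, and take $L=N^C$ for a large constant $C$. The instance has polynomial size and $n\le2N^{C+1}$ actions. The gap is $L/(5(s+1))\ge N^{C-1}/5$, which exceeds $n^{1-\eps}$ for large $C$.
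\end{proof}

\section{Discussion}

In both standard combinatorial models, the value of inspections is captured by an explicit quantity, up to a multiple of what bonuses alone achieve. For a single agent this quantity is obtained by checking one task. For a binary team it is an optimal welfare under inflated costs. The lower bounds show that inspections also create hardness in settings that are tractable without them.

Several questions remain. We do not treat hidden types, the last direction raised in~\cite{ELR24}. Our single-agent ratio is tight as $\kappa$ grows, but we do not know the best ratio for $\kappa=1$, nor whether the dependence on $\kappa$ can be removed for gross substitutes rewards. We have not optimized the constant $20$. Finally, for teams with combinatorial actions we have no algorithm that matches Theorem~\ref{thm:multi}.

\end{document}
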